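\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Multiplicative decompositions for Lagrangian fibrations]{Multiplicative motivic decompositions for Lagrangian fibrations of Hilbert schemes and generalized Kummer varieties}
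\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lagrangian fibration on the Hilbert scheme of points of an elliptic symplectic surface has a multiplicative decomposition in relative Chow motives over the whole base, and that its Chern classes have pure perversity. We prove the same for generalized Kummer varieties. This settles a conjecture of Bae, Maulik, Shen, and Yin for these two series, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interaction between the cup product and the decomposition theorem for a Lagrangian fibration. Bae, Maulik, Shen, and Yin \cite{BMSY, MSY} predict that the relative Chow motive of such a fibration is a graded algebra, as it is for an abelian scheme. We prove this for the fibrations that an elliptic surface induces on its Hilbert schemes of points and on its generalized Kummer varieties. We need no section and no assumption on the singular fibers.

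We begin with the smooth case, on which the prediction is modeled.

\subsection{Abelian schemes}
Let $M \to B$ be an abelian scheme of relative dimension $g$ over a smooth base. Deninger and Murre \cite{DM} decompose its relative Chow motive as:
\begin{equation} \label{dec}
\Fh(M/B) = \bigoplus_{i=0}^{2g} \Fh_i(M/B)
\end{equation}
where pull-back under multiplication by $b$ acts on $\Fh_i(M/B)$ by $b^i$. Pull-back is a ring homomorphism, so the cup product sends $\Fh_i \otimes \Fh_j$ to $\Fh_{i+j}$. This argument breaks down when the fibers degenerate. The conclusion can fail as well, even in cohomology and for compactified Jacobians of integral nodal curves \cite{BMSY}.

\subsection{Lagrangian fibrations}
Let $f : M \to B$ be a projective Lagrangian fibration between smooth varieties, with $\dim B = g$. A \emph{motivic decomposition} of $f$ is a decomposition \eqref{dec} in the category of relative Chow motives \cite{CH}, given by orthogonal projectors:
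\[ p_0, \ldots, p_{2g} \in A_{2g}(M \times_B M) \]
such that $p_i$ cuts out ${}^p\mathcal{H}^{g+i}(Rf_*\BQ)[-g-i]$ from $Rf_*\BQ$. The cup product is represented by the small diagonal $\Delta^{\mathrm{sm}}$. The decomposition is \emph{multiplicative} if:
\begin{equation} \label{mult}
p_k \circ \Delta^{\mathrm{sm}} \circ (p_i \times p_j) = 0 \in A_{2g}(M \times_B M \times_B M) \quad \text{for } k \neq i+j.
\end{equation}
Equivalently, the grading operator $\sum_i i p_i$ is a derivation of $\Fh(M/B)$.

\begin{conj}[{\cite{BMSY}; see the motivic form of \cite[Conjecture 3.11]{MSY}}] \label{conj}
Every Lagrangian fibration has a multiplicative motivic decomposition for which $c_j(M) \in A^j(\Fh_j(M/B))$ for all $j$.
\end{conj}

\subsection{Multiplicativity}
Let $S$ be a smooth connected quasi-projective surface with trivial canonical bundle. Let $\pi : S \to C$ be a projective surjective morphism to a smooth curve, with connected fibers. It induces a Lagrangian fibration of the Hilbert scheme of $n$ points over the symmetric product:
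\[ f : S^{[n]} \to S^{(n)} \to C^{(n)}. \]

\begin{thm} \label{main}
For every such $\pi$ and every $n \geq 1$, the fibration $f : S^{[n]} \to C^{(n)}$ has a motivic decomposition with ${}^tp_i = p_{2n-i}$ and with the following properties.
\begin{enumerate}
\item[(i)] It is multiplicative.
\item[(ii)] The Chern class $c_j(S^{[n]})$ lies in $A^j(\Fh_j)$ for all $j$.
\end{enumerate}
\end{thm}

The theorem applies to every K3 surface with a genus one fibration, where $C^{(n)} = \BP^n$. It also applies to the five series of parabolic Hitchin systems in \cite{Gr}. Since \eqref{mult} is an identity over the base, it gives multiplicative bigradings on the Chow ring of $f^{-1}(U)$ for every open set $U$, and on the cohomology ring of every fiber.

Next, let $\pi : A \to E$ be a surjective homomorphism with connected kernel from an abelian surface to an elliptic curve. The generalized Kummer variety $K_{n-1}(A) \subset A^{[n]}$ is fibered over the linear system $\BP^{n-1} \subset E^{(n)}$ of divisors with sum zero.

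\begin{thm} \label{kummer}
Conjecture \ref{conj} holds for $K_{n-1}(A) \to \BP^{n-1}$ for every $n \geq 2$.
\end{thm}

We do not prove Conjecture \ref{conj} in general. In particular, our argument does not reach the general deformations of these fibrations.

The projectors come formally from the work of de Cataldo and Migliorini \cite{dCM1, dCM2}, and the difficulty lies in \eqref{mult}. An identity in $M \times M \times M$ would not suffice, since push-forward from the fiber product may have a kernel. We therefore show that the structure constants of the cup product on $S^{[n]}$ are combinations of diagonals and Chern classes \emph{within their own support} (Proposition \ref{taut}). This follows from a d\'evissage of coherent sheaves that are functorial under \'etale maps of surfaces. It reduces \eqref{mult} to a statement about the fiber powers of $S$ over $C$ (Proposition \ref{surface}).

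\subsection{Previous work}
The case of a general elliptic K3 surface with a section is treated in \cite{BMSY}. To our knowledge, Conjecture \ref{conj} had not been established for a compact hyper-K\"ahler variety of dimension greater than two. In global cohomology, multiplicativity for Hilbert schemes of fibered surfaces is due to Zhang \cite{Zh}; see also \cite{SZ}. Shen and Yin \cite{SY} obtained a multiplicative splitting of the perverse filtration for all projective hyper-K\"ahler varieties. The sheaf-theoretic form of the problem is the subject of the recent preprint \cite{DQ}.

The absolute Chow motives of our varieties have multiplicative Chow--K\"unneth decompositions. For Hilbert schemes of K3 surfaces this is due to Vial \cite{Vi} and to Negu\c{t}, Oberdieck, and Yin \cite{NOY}. The latter show that the grading operator and the N\'eron--Severi part of the reduced Looijenga--Lunts--Verbitsky algebra act by derivations. For generalized Kummer varieties it is due to Fu, Tian, and Vial \cite{FTV}. The plan of deducing multiplicativity from a universality statement is that of \cite{Vi}, which relies on Voisin's theorem on universally defined cycles \cite{Vo}. Proposition \ref{devissage} is an analogue of her theorem for sheaves and with supports, and we prove it directly.

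\subsection{Conventions}
We work over $\BC$, and Chow groups have rational coefficients. For $X$ proper over $B$, we write $X^r_B$ for the $r$-th fiber power, with $X^0_B = B$. The push-forward of $\gamma \in A_*(X)$ along the diagonal map $X \to X^r_B$ is denoted by $\delta_r(\gamma)$.

Let $X$ and $Y$ be smooth varieties that are proper over $B$. A class $\Gamma \in A_*(X \times_B Y)$ defines, for every separated $B$-scheme $T$ of finite type, an operator:
\[ A_*(X \times_B T) \to A_*(Y \times_B T), \qquad z \mapsto \pr_* \Delta_X^!(\Gamma \times z). \]
These operators are compatible with composition of correspondences, with exterior products, and with proper push-forward and flat pull-back in $T$. Operators on different factors of a fiber product commute; see \cite[Chapters 6 and 16]{Ful} and \cite{CH}.

A \emph{grading} of $X$ over $B$ is a finite family of orthogonal projectors $q_w \in A_{\dim X}(X^2_B)$, indexed by $w \in \BZ$, such that $\sum q_w = \Delta_X$ and ${}^tq_w = q_{-w}$. Given gradings of $X_1, \ldots, X_r$, a class $z$ on $X_1 \times_B \cdots \times_B X_r$ has \emph{weight} $w$ if:
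\[ (q_{w_1} \otimes \cdots \otimes q_{w_r}) z = 0 \quad \text{whenever } w_1 + \cdots + w_r \neq w. \]
Our projectors will be $p_i = q_{i-g}$ for a grading of $M$. We will prove that for all $r \geq 1$ and $j \geq 0$:
\begin{equation} \label{goal}
\delta_r(c_j(M)) \in A_*(M^r_B) \ \text{ has weight } (r-2)g + j.
\end{equation}
The left-hand side of \eqref{mult} is $(q_{g-i} \otimes q_{g-j} \otimes q_{k-g}) \delta_3(1)$, so \eqref{goal} for $\delta_3(1)$ is multiplicativity. The case $r = 1$ is the assertion about Chern classes.

\section{Elliptic surfaces}

\subsection{}
Let $\pi : S \to C$ be as in Theorem \ref{main}. By adjunction, it is a relatively minimal genus one fibration. It has no multiple fiber $mF$ with $m > 1$. Indeed, $\omega_F$ would be trivial, whereas adjunction identifies it with $\CO_F(F)$, which has order $m$. By Kodaira's classification, every singular fiber is therefore a connected union of rational curves; see \cite[III.8 and V.7]{BHPV}.

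Choose a line bundle $L$ of degree $d > 0$ on the fibers. Put $\eta = c_1(L)/d$ and:
\[ \theta = \eta - \tfrac12 \pi^*\pi_*(\eta^2), \quad \text{so that} \quad \pi_*\theta = 1, \quad \pi_*(\theta^2) = 0. \]
We view $\pi^*$, $\pi_*$, and multiplication by $\theta$ as correspondences over $C$. They satisfy $\pi_*\pi^* = 0$, $\pi_*\theta\pi^* = 1$, and $\pi_*\theta^2\pi^* = 0$. Hence the following is a grading of $S$ over $C$:
\begin{equation} \label{qs}
q_{-1} = \pi^*\pi_*\theta, \qquad q_1 = \theta\pi^*\pi_*, \qquad q_0 = \Delta_S - q_{-1} - q_1.
\end{equation}
The projectors $q_{-1}$ and $q_1$ cut out $\BQ_C$ and $\BQ_C[-2]$ from $R\pi_*\BQ$. These account for the two outer perverse cohomology sheaves. Thus each $q_w$ cuts out a perverse sheaf shifted by $[-2-w]$.

\begin{prop} \label{surface}
For every $k \geq 0$, the class $\delta_k(1) \in A_2(S^k_C)$ has weight $k-2$, while $\delta_k(\theta)$ and $\delta_k(c_2(S))$ have weight $k$.
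\end{prop}

As in the argument of Beauville and Voisin \cite{BV}, the relations come from the smooth elliptic curves. Let $U \subset C$ be the open set over which $\pi$ is smooth.

\begin{claim} \label{smooth}
The following classes vanish over $U$: the classes $\theta^2$ and $c_2(S)$, the class $q_0^{\otimes k}\delta_k(\theta)$ for $k \geq 1$, and the class $q_0^{\otimes k}\delta_k(1)$ for $k \neq 2$.
\end{claim}

\begin{proof}
Over $U$, the tangent bundle of $S$ is an extension of $\pi^*T_C$ by its dual. Both come from a curve, so $c_2(S)$ vanishes there.

The map $S_U \to \operatorname{Pic}^0(S_U/U)$ given by $x \mapsto \CO(dx) \otimes L^{-1}$ is finite, \'etale, and surjective. The preimage $U'$ of the zero section is thus a finite \'etale cover of $U$. Base change to $U'$ is injective on rational Chow groups, so we may work over $U'$.

There we have an elliptic scheme with zero section $e$, and $\theta = [e] + \pi^*\beta$ for a divisor class $\beta$. The discriminant trivializes the twelfth power of the normal bundle of $e$, so $[e]^2 = 0$. Then $\pi_*(\theta^2) = 0$ gives $\beta = 0$. Hence $\theta^2 = 0$. Moreover, $\delta_k(\theta)$ is the class of the section $(e, \ldots, e)$, which is fixed by $q_1$ on every factor.

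Finally, \eqref{qs} is now the decomposition of \cite{DM}, so $[2]_* = 4q_{-1} + 2q_0 + q_1$. The operator $[2]_*^{\otimes k}$ multiplies $\delta_k(1)$ by $4$, and acts on the image of $q_0^{\otimes k}$ by $2^k$. This proves the last assertion.
\end{proof}

\begin{claim} \label{singular}
Let $z \in A_m(S^k_C)$ with $m \neq k$. If $q_0^{\otimes k} z$ vanishes over $U$, then $q_0^{\otimes k} z = 0$.
\end{claim}

\begin{proof}
By localization, $q_0^{\otimes k} z$ is a sum of classes pushed forward from $A_m(F^k)$, for singular fibers $F$. Since $q_0^{\otimes k}$ is idempotent, it is enough to show that it kills $A_m(F^k)$. This group is zero if $m > k$. If $m < k$, it is spanned by products of components and points of $F$ with at least one point factor, because $F^k$ is covered by images of $(\BP^1)^k$. As $A_0(F) = \BQ$, every point of $F$ has class $\theta \cdot [F]$. This class is fixed by $q_1$, and hence killed by $q_0$.
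\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
The two claims give $q_0(\theta^2) = 0$. Formula \eqref{qs} gives $q_{\pm 1}(\theta^2) = 0$, so $\theta^2 = 0$ on $S$.

We argue by induction on $k$. The case $k = 0$ holds because $\pi_*1 = 0$ and all classes on $C$ have weight $0$. Let $k \geq 1$ and $\gamma \in \{1, \theta, c_2(S)\}$. If $\rho_i : S^k_C \to S^{k-1}_C$ forgets the $i$-th factor, then the projectors on that factor satisfy:
\[ q_1^{(i)} \delta_k(\gamma) = \theta_i \cdot \rho_i^* \delta_{k-1}(\gamma), \qquad q_{-1}^{(i)} \delta_k(\gamma) = \rho_i^* \delta_{k-1}(\theta\gamma). \]
Here $\theta\gamma = 0$ unless $\gamma = 1$. By induction, both classes have the weight asserted for $\delta_k(\gamma)$.

The only remaining component is $q_0^{\otimes k}\delta_k(\gamma)$, of weight $0$. This is the asserted weight if $(k, \gamma) = (2, 1)$. If $(k, \gamma) = (1, \theta)$, the component vanishes because $q_1\theta = \theta$. In all other cases the dimension of $\gamma$ differs from $k$, and the component vanishes by Claims \ref{smooth} and \ref{singular}.
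\end{proof}

\section{Natural sheaves}

\subsection{}
In this section the surfaces are arbitrary. A \emph{family} is a smooth quasi-projective morphism $\CS \to T$ of pure relative dimension $2$ to a smooth variety, where $\CS$ may be disconnected. A \emph{local isomorphism} from $\CS' \to T'$ to $\CS \to T$ is a map $\varphi : \CS' \to \CS$ over a map $T' \to T$, such that $\CS' \to \CS \times_T T'$ is \'etale. Fix $N \geq 1$ and set:
\[ U_\varphi = \{ (x_1, \ldots, x_N) \in (\CS')^N_{T'} \mid x_i \neq x_j \Rightarrow \varphi(x_i) \neq \varphi(x_j) \}. \]
This set is open, since the diagonal of a separated \'etale map is open and closed.

\begin{defn}
A \emph{natural sheaf} $F$ in $N$ variables consists of a coherent sheaf $F_\CS$ on $\CS^N_T$ for every family, and an isomorphism $(\varphi^N)^*F_\CS \cong F_{\CS'}$ over $U_\varphi$ for every local isomorphism $\varphi$. These isomorphisms are required to be compatible with composition.
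\end{defn}

A \emph{chart} is a local isomorphism from an open subset of $\CS$ to the surface $\BA^2$. Every closed point of $\CS^N_T$ lies in $U_\varphi$ for some chart $\varphi$, as one sees by choosing two functions with prescribed first jets at finitely many points. For a chart, $\varphi^N$ is flat, and on $U_\varphi$ it pulls back the ideal $I_{ij}$ of the diagonal $\{x_i = x_j\}$ to the corresponding ideal.

Thus a natural sheaf is locally a flat pull-back of $F_{\BA^2}$. In particular, kernels and cokernels of maps of natural sheaves are natural. So are $I_{ij}F$ and the subsheaf of sections of $F$ supported on the union of the diagonals.

An algebraic representation of $\GL_2^N$, applied to the relative tangent bundles of the $N$ factors, defines a natural sheaf. We call it a \emph{tensor bundle}. For a set partition $\CP$ of $\{1, \ldots, N\}$ and a surface $S$, let $\iota_\CP : S^{\CP} \to S^N$ be the corresponding diagonal embedding, with image $\Delta_\CP$.

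\begin{prop} \label{devissage}
Let $F$ be a natural sheaf and $S$ a smooth connected quasi-projective surface. In the Grothendieck group of coherent sheaves supported on $\Supp F_S$, the class of $F_S$ is a linear combination of classes $[\iota_{\CP*}W]$, where $W$ is a tensor bundle on $S^\CP$ and $\Delta_\CP \subset \Supp F_S$.
\end{prop}

\subsection{}
We first describe $F$ on the configuration space, \emph{i.e.}, the complement of the diagonals. The scaling argument below is familiar from the theory of natural vector bundles on manifolds; compare \cite{Te}.

\begin{lem} \label{sub}
On the configuration space, $F$ is locally free of constant rank. If this rank is positive, then $F$ contains there a nonzero tensor bundle, compatibly with local isomorphisms.
\end{lem}

\begin{proof}
Let $\mathbf{A}$ be the disjoint union of $N$ copies of $\BA^2$. Restrict $F_{\mathbf{A}}$ to the component $(\BA^2)^N$ of $\mathbf{A}^N$ where the $i$-th point lies on the $i$-th copy. The group $G = (\BA^2 \rtimes \GL_2)^N$ acts on $\mathbf{A}$. Naturality for the family $G \times \mathbf{A} \to G$ makes the restricted sheaf $G$-equivariant. Translations then identify it with $V \otimes \CO$, where the fiber $V$ at the origin is an algebraic representation of $\GL_2^N$.

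Let $x$ be a configuration in a family $\CS$, and choose charts $\varphi_i : \CS_i \to \BA^2$ around the points $x_i$. The local isomorphisms:
\[ \CS \leftarrow \textstyle\bigsqcup_i \CS_i \to \mathbf{A} \]
identify $F_\CS$ with $V \otimes \CO$ near $x$. This proves the first assertion. On the fiber at $x$, the trivialization depends only on the restrictions of the centered charts $\varphi_i - \varphi_i(x_i)$ to the surface $S$ through $x$. For centered charts $\varphi = (\varphi_i)$ on $S$, we denote it by:
\[ \alpha_\varphi : F_S(x) \to V. \]
It satisfies $\alpha_{a\varphi} = a\alpha_\varphi$ for $a \in \GL_2^N$.

Let $\psi$ be a second system of centered charts. Put $u = \alpha_\psi\alpha_\varphi^{-1}$, and let $J = (d\psi_i \circ d\varphi_i^{-1})_i \in \GL_2^N$. Deform a neighborhood of each $x_i$ to its normal cone at $x_i$. This gives a family over $\BA^1$ with $N$ sections. The maps $\varphi_i/t$ and $\psi_i/t$ extend to charts of this family that vanish along the sections, and they equal $d\varphi_i$ and $d\psi_i$ at $t = 0$. Comparing the two trivializations along the sections, we get a morphism $\BA^1 \to \GL(V)$ with:
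\[ t \mapsto t^{-1} \, u \, t \quad (t \neq 0), \qquad 0 \mapsto J \]
where $t$ acts on $V$ through the scalar matrices $(t, \ldots, t)$.

Write $V = \bigoplus V_m$, with $t$ acting on $V_m$ by $t^m$. The conjugation multiplies the component $V_m \to V_{m'}$ of $u$ by $t^{m-m'}$. Hence $u - J$ strictly lowers $m$. It follows that $u = J$ on the nonzero summand $V_m$ with $m$ minimal, which is a subrepresentation of $V$.

The local subbundles $V_m \otimes \CO \subset F_\CS$ therefore have the transition functions of the tensor bundle attached to $V_m$. It suffices to know this on closed points, since $\CS^N_T$ is reduced. So they glue to that tensor bundle. The construction commutes with local isomorphisms, because these pull back charts to charts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{devissage}]
We use induction on $N$, and then on the rank in Lemma \ref{sub}. Put $I = \prod_{i<j} I_{ij}$.

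Suppose that the rank is zero. If $N = 1$, then $F = 0$. Otherwise a power of $I$ kills $F_{\BA^2}$, and hence kills $F$. Multiplying successively by the ideals $I_{ij}$ gives a finite natural filtration, each of whose graded pieces is killed by some $I_{ij}$. Such a piece is the push-forward of a natural sheaf in $N-1$ variables, and its support lies in that of $F$. The induction on $N$ applies.

Suppose that the rank is positive, so that $\Supp F_S = S^N$. By the previous case, we may assume that $F$ has no nonzero sections supported on the diagonals. Then $F \subset j_*j^*F$, where $j$ is the inclusion of the configuration space. Lemma \ref{sub} gives a nonzero tensor bundle $W \subset j_*j^*F$. For some $m$ we have $I^mW \subset F$ on $(\BA^2)^N$, and hence in every family, by flat pull-back along charts. Now:
\[ [F] = [W] - [W/I^mW] + [F/I^mW]. \]
The last two sheaves are natural and of smaller rank than $F$.
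\end{proof}

\section{Hilbert schemes}

\subsection{}
Let $S$ be a smooth connected quasi-projective surface and $M = S^{[n]}$. For a partition $\lambda$ of $n$ with $l(\lambda)$ parts, map $S^\lambda = S^{l(\lambda)}$ to $S^{(n)}$ by $x \mapsto \sum \lambda_i x_i$. Consider the variety:
\[ \Gamma_\lambda = (M \times_{S^{(n)}} S^\lambda)_{\mathrm{red}} \]
of dimension $n + l(\lambda)$ as a correspondence from $M$ to $S^\lambda$. It is invariant under the group $\Aut(\lambda)$ that permutes equal parts. Put $m_\lambda = (-1)^{n-l(\lambda)} \prod \lambda_i$.

\begin{thm}[\cite{dCM1, dCM2}] \label{dcm}
As correspondences over $S^{(n)}$, we have $\Gamma_\mu \circ {}^t\Gamma_\lambda = 0$ for $\mu \neq \lambda$, and:
\[ \Gamma_\lambda \circ {}^t\Gamma_\lambda = m_\lambda \sum_{\sigma \in \Aut(\lambda)} \sigma, \qquad \Delta_M = \sum_{\lambda \vdash n} \frac{{}^t\Gamma_\lambda \circ \Gamma_\lambda}{m_\lambda |\Aut(\lambda)|}. \]
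\end{thm}

Fix partitions $\lambda^1, \ldots, \lambda^r$ of $n$, let $N = \sum l(\lambda^s)$, and set:
\[ D = S^{\lambda^1} \times_{S^{(n)}} \cdots \times_{S^{(n)}} S^{\lambda^r} \subset S^N. \]
Working over $S^{(n)}$, we define:
\begin{equation} \label{Z}
Z = (\Gamma_{\lambda^1} \otimes \cdots \otimes \Gamma_{\lambda^r}) \, \delta_r(c_j(M)) \in A_m(D), \qquad m = N - (r-2)n - j.
\end{equation}

\begin{prop} \label{taut}
In $A_m(D)$, the class $Z$ is a linear combination of classes $\iota_{\CP*}(\gamma)$ of dimension $m$, where $\Delta_\CP \subset D$ and $\gamma$ is a monomial in the Chern classes of the factors of $S^\CP$.
\end{prop}

\begin{proof}
For a family $\CS \to T$, let $Y_\CS = \operatorname{Hilb}^n(\CS/T) \times_T \CS^N_T$, with smooth projection $\pr$ to $\CS^N_T$. Write its points as $(\xi, x^1, \ldots, x^r)$. Let $\Gamma_s \subset Y_\CS$ be the reduced closed subscheme where the cycle of $\xi$ equals $\sum_i \lambda^s_i x^s_i$. Let $R$ be a tensor product of exterior powers of the relative tangent bundle of the Hilbert scheme. The perfect complex:
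\[ G_\CS = R \otimes \CO_{\Gamma_1} \otimes^{\mathbf{L}} \cdots \otimes^{\mathbf{L}} \CO_{\Gamma_r} \]
is supported on $\bigcap \Gamma_s$, which is proper over $\CS^N_T$.

We claim that the cohomology sheaves of $\mathbf{R}\pr_* G_\CS$ are natural. Let $\varphi : \CS' \to \CS$ be a local isomorphism. Let $Y^\circ \subset Y_{\CS'}$ be the open set where $\varphi$ is injective on the union of $\Supp \xi$ and the $N$ points. There $\varphi$ embeds $\xi$ and identifies its deformations with those of its image. We obtain an \'etale map:
\[ Y^\circ \to Y_\CS \times_{\CS^N_T} U_\varphi. \]
Taking $\varphi$ to be a chart shows that $(Y_\CS, \Gamma_1, \ldots, \Gamma_r)$ is \'etale locally the product of $T$ with the same data for $\BA^2$. Hence, for every $\varphi$, the derived pull-back of $G_\CS$ to $Y^\circ$ is $G_{\CS'}$.

Over $U_\varphi$, the locus $\bigcap \Gamma_s$ of $\CS'$ lies in $Y^\circ$ and is the preimage of the corresponding locus in the target. It maps bijectively to that locus, because a subscheme supported at the points $\varphi(x^s_i)$ has a unique lift supported at the points $x^s_i$. \'Etale excision and base change now give:
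\[ \mathbf{L}(\varphi^N)^* \, \mathbf{R}\pr_* G_\CS \cong \mathbf{R}\pr_* G_{\CS'} \quad \text{over } U_\varphi \]
compatibly with composition. Both direct images are locally flat pull-backs of the one for $\BA^2$, so this isomorphism passes to cohomology sheaves. The claim follows.

Now take $\CS = S$, so that these sheaves are supported on $D$. Let $\tau$ be the Riemann--Roch transformation \cite[Theorem 18.3]{Ful}. We have:
\[ \tau(\iota_{\CP*}W) = \iota_{\CP*}(\ch(W)\td(S^\CP)). \]
By Proposition \ref{devissage}, every homogeneous component of $\tau(\mathbf{R}\pr_* G_S) \in A_*(D)$ has the required form.

On the other hand, $\tau$ commutes with proper push-forward, and localized Chern characters are multiplicative \cite[Section 18.1]{Ful}. Thus:
\begin{equation} \label{rr}
\tau(\mathbf{R}\pr_* G_S) = \pr_* \Big( \td(Y_S) \ch(R) \prod_{s=1}^r \ch_{\Gamma_s}(\CO_{\Gamma_s}) \Big) \in A_*(D).
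\end{equation}
The product is the refined intersection in the smooth variety $Y_S$, and $\ch_{\Gamma_s}(\CO_{\Gamma_s})$ equals $[\Gamma_s]$ plus terms of lower dimension. The class $\gamma^j(T_M - 2n)$ is a linear combination of exterior powers of $T_M$, and its Chern character is $c_j(M)$ plus terms of higher degree. For this combination of bundles $R$, the component of dimension $m$ of \eqref{rr} is:
\[ \pr_*(c_j(M) \cdot [\Gamma_1] \cdots [\Gamma_r]) = Z. \qedhere \]
\end{proof}

\subsection{} \label{transfer}
We return to $\pi : S \to C$ and put $B = C^{(n)}$. The projectors \eqref{qs} give a grading of $S^\lambda$ over $C^{l(\lambda)}$, and hence over $B$:
\[ q^\lambda_w = \sum_{w_1 + \cdots + w_{l(\lambda)} = w} q_{w_1} \boxtimes \cdots \boxtimes q_{w_{l(\lambda)}}. \]
It commutes with $\Aut(\lambda)$. We define:
\begin{equation} \label{qM}
q^M_w = \sum_{\lambda \vdash n} \frac{{}^t\Gamma_\lambda \circ q^\lambda_w \circ \Gamma_\lambda}{m_\lambda |\Aut(\lambda)|} \in A_{2n}(M \times_B M).
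\end{equation}
Theorem \ref{dcm} gives $\Gamma_\lambda \circ q^M_w = q^\lambda_w \circ \Gamma_\lambda$. It follows that \eqref{qM} is a grading of $M$ over $B$, with $|w| \leq n$. The theorem also shows that the operators $\Gamma_{\lambda^1} \otimes \cdots \otimes \Gamma_{\lambda^r}$ are jointly injective on $A_*(M^r_B)$. Hence a class has weight $w$ if and only if all its images under these operators have weight $w$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $p_i = q^M_{i-n}$. Perversity is preserved by exterior products and by push-forward along the finite map $C^{l(\lambda)} \to B$. So $q^\lambda_w$ cuts out a perverse sheaf shifted by $[-2l(\lambda)-w]$. The correspondence $\Gamma_\lambda$ contributes a further shift by $[-2(n-l(\lambda))]$. Thus $p_i$ cuts out a perverse sheaf shifted by $[-n-i]$, and the $p_i$ form a motivic decomposition.

To prove \eqref{goal}, we must show that the class $Z$ of \eqref{Z} has weight $(r-2)n + j = N - m$ after push-forward to:
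\[ S^{\lambda^1} \times_B \cdots \times_B S^{\lambda^r} = S^N \times_{C^N} T, \quad \text{where } T = C^{\lambda^1} \times_B \cdots \times_B C^{\lambda^r}. \]
By Proposition \ref{taut}, it is enough to treat a class $\iota_{\CP*}(\gamma)$ of dimension $m$ with $\Delta_\CP \subset D$. Since $c_1(S) = 0$, we may assume that $\gamma$ is an exterior product of classes $\gamma_I \in \{1, c_2(S)\}$, indexed by the blocks $I$ of $\CP$.

The inclusion $\Delta_\CP \subset D$ implies that the diagonal $C^\CP \subset C^N$ lies in $T$. Our class is therefore the push-forward, along $C^\CP \hookrightarrow T$, of the exterior product of the classes $\delta_{|I|}(\gamma_I)$ on:
\[ S^N \times_{C^N} C^\CP = \prod_{I \in \CP} S^{|I|}_C. \]
This push-forward commutes with the projectors \eqref{qs} on each of the $N$ factors. By Proposition \ref{surface}, the class $\delta_{|I|}(\gamma_I)$ has weight $|I| - \dim \gamma_I$. These weights add up to $N - m$, which proves \eqref{goal}, and hence (i) and (ii).
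\end{proof}

\section{Generalized Kummer varieties}

\subsection{}
Let $\pi : A \to E$ be as in Theorem \ref{kummer}, and put $B = \BP^{n-1}$ and $g = n-1$. The varieties $A^{[n]}$ and $A^\lambda$ are smooth over $A$, through the sum map $A^{(n)} \to A$. Their fibers over $0$ are $K = K_{n-1}(A)$ and:
\[ A^\lambda_0 = \Big\{ x \in A^{l(\lambda)} \ \Big| \ \sum \lambda_i x_i = 0 \Big\}. \]
For correspondences between smooth $A$-schemes, the refined Gysin pull-back along $0 \hookrightarrow A$ commutes with composition and with the action on cycles. Hence Theorem \ref{dcm} restricts to the same identities for $K$ and the $A^\lambda_0$, which we view over $B$. As in Section \ref{transfer}, it remains to grade each $A^\lambda_0$ and to compute the weight of the restriction of $Z$.

Let $A_2 = \ker \pi$, and let $A_1 \subset A$ be a complementary elliptic curve. Every component of $A^\lambda_0$ has the form:
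\[ X = t + \Lambda \otimes A, \qquad \Lambda = \Big\{ v \in \BZ^{l(\lambda)} \ \Big| \ \sum \lambda_i v_i = 0 \Big\} \]
for a torsion point $t$. Fix one such $t$ for each component and each $\lambda$. Choose $b > 1$ with $b - 1$ sufficiently divisible. Then there is an endomorphism $\psi$ of $A$ that is the identity on $A_1$, is multiplication by $b$ on $A_2$, and fixes the coordinates of all the points $t$. It acts diagonally on $A^\lambda_0$ over $B$, commutes with $\Aut(\lambda)$, and preserves each component. Writing $l = l(\lambda)$, its degree on each component is $b^{2l-2}$.

\begin{lem} \label{psi}
There is a grading $q^\lambda_w$ of $A^\lambda_0$ over $B$, with $|w| \leq l-1$, which commutes with $\Aut(\lambda)$ and satisfies $\psi_* = \sum_w b^{l-1-w} q^\lambda_w$. The projector $q^\lambda_w$ cuts out a perverse sheaf shifted by $[-2(l-1)-w]$.
\end{lem}

\begin{proof}
For a component $X$ as above, put $X_i = \Lambda \otimes A_i$. The finite surjective map:
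\[ u : X_1 \times X_2 \to X, \qquad (x_1, x_2) \mapsto t + x_1 + x_2 \]
intertwines $1 \times [b]$ with $\psi$, and $u^*$ is a split injection of motives over $B$. The map $X_1 \times X_2 \to B$ factors through a finite map $\nu : X_1 \to B$.

By \cite{DM} applied to $X_2$, the correspondence $\psi^*$ is killed by $\prod_{k=0}^{2l-2}(x - b^k)$. Let $q^\lambda_w$ be its spectral projector for the eigenvalue $b^k$ with $k = l-1+w$. On $X$, this projector cuts out a summand of $\nu_*\BQ \otimes H^k(X_2)[-k]$. Since $\dim X_1 = l-1$, this gives the last assertion.

The identity $\psi_*\psi^* = b^{2l-2}$ gives the formula for $\psi_*$. As $\psi_*$ is the transpose of $\psi^*$, it also gives ${}^tq^\lambda_w = q^\lambda_{-w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
Formula \eqref{qM}, with the projectors of Lemma \ref{psi}, defines a grading $q^K_w$ of $K$ over $B$. The projector $q^K_w$ cuts out a perverse sheaf shifted by:
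\[ [-2(l-1)-w][-2(n-l)] = [-2g-w]. \]
Hence the $p_i = q^K_{i-g}$ form a motivic decomposition.

The normal bundle of $K$ in $A^{[n]}$ is trivial, so $c_j(A^{[n]})$ restricts to $c_j(K)$. To prove \eqref{goal}, it thus suffices to show that the restriction $Z_0$ of $Z$ over $0 \in A$ has weight $(r-2)g + j$.

The Chern classes of $A$ vanish. By Proposition \ref{taut}, the class $Z$ is a combination of classes $[\Delta_\CP]$ with $\Delta_\CP \subset D$ and $2|\CP| = m$. Over $A^{(n)}$, such a diagonal is isomorphic to $A^\mu$ for a partition $\mu$ of $n$ with $|\CP|$ parts. Its class restricts to $[A^\mu_0]$, which $\psi_*$ multiplies by $b^{m-2}$. Therefore:
\[ \psi_*^{\otimes r} Z_0 = b^{m-2} Z_0. \]
By Lemma \ref{psi}, the operator $\psi_*^{\otimes r}$ acts on classes of weight $w$ by $b^{N-r-w}$. We conclude that $Z_0$ has weight:
\[ N - r - m + 2 = (r-2)(n-1) + j \]
as required.
\end{proof}

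\end{document}
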